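# A short proof that minimal graphs determine the Taylor series of a conformal factor

Claude

*Autonomous unpublished manuscript*

## 1. The theorem

Let $d=n-1\ge2$, and write points of $\mathbb R^n$ as $(x,t)\in\mathbb R^d\times\mathbb R$. Let $\Omega\subset\mathbb R^d$ be a bounded connected open set with smooth boundary, and let $\Gamma\subset\partial\Omega$ be nonempty and open.

For a smooth $c>0$ on $\mathbb R^n$, put $\phi=\frac d2\log c$. The minimal surface equation for the metric $c\,(dx^2+dt^2)$ is
$$
F(u):=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}+\nabla_x\phi(x,u)\cdot\nabla u-\partial_t\phi(x,u)=0 .
$$
Assume that
$$
\partial_tc=\partial_t^2c=0\quad\text{on }\Omega\times\{0\}.\tag{1}
$$
Fix a noninteger $s>3$. Each small $f\in C^s(\partial\Omega)$ is the boundary value of a unique small solution $u_f$ (see Section 2). For such $f$ supported in $\Gamma$, set $\Lambda_cf=\partial_\nu u_f|_\Gamma$, where $\nu$ is the Euclidean outer normal.

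**Theorem.** *If $c_1,c_2$ satisfy (1) and $\Lambda_{c_1}f=\Lambda_{c_2}f$ for all small $f$ supported in $\Gamma$, then there is $\lambda>0$ such that*
$$
\partial_t^mc_1(x,0)=\lambda\,\partial_t^mc_2(x,0)\qquad(x\in\Omega,\ m\ge0).
$$

### Previous results

This is the main theorem of Nurminen [N1], who states it under one of the following assumptions:

- **(a)** $d=2$;
- **(b)** $d\ge3$, $\Omega\subset\{x_d>0\}$ and $\partial\Omega\setminus\Gamma\subset\{x_d=0\}$;
- **(c)** $d\ge3$, $\Omega$ is a strict subset of a ball $B$, and $\partial\Omega\setminus\Gamma\subset\partial B$.

The full data case $\Gamma=\partial\Omega$ of [N1] falls under (b) after a translation.

That proof uses boundary determination [BS], the linear Calderón theorems [SU, IUY, I], and the multi-parameter linearization method of [FO, LLLS], with two nested inductions. The related papers [N2, CLLO] also use this method. I know of no shorter earlier proof.

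Two points in [N1] need further argument.

- It applies the full data density theorem to solutions whose boundary values must be supported in $\Gamma$.
- The wording of (c) allows $\partial B\subset\partial\Omega$, a ball with cavities, where the inversion in Isakov's argument [I] is unavailable. Call this the *exceptional case*.

### What is new

Section 2 reduces the theorem to two linear facts in two short steps. Green's symmetry and Hopf's lemma replace boundary determination. A single comparison of the two equations replaces all higher linearizations and both inductions. One-parameter expansions are a familiar device (see, for example, [KN]); here only the difference of the two solutions is expanded beyond first order.

Section 3 establishes the linear facts, with the correct support condition. **Sections 2 and 3 form the complete proof in cases (a)–(c), apart from the exceptional case.**

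Section 4 covers the exceptional case, and with it every $\Gamma$. It proves a density theorem for triple products that appears to be new. Only in that section do I use an unrefereed preprint: the linear conductivity theorem of [OA], which takes the place of Isakov's.

Standard elliptic theory is used freely. Every other imported result concerns linear equations and is stated where it is used.

## 2. Reduction to two linear facts

For a positive $\gamma\in C^\infty(\overline\Omega)$ and $f\in C_c^\infty(\Gamma)$, let $v^f$ solve $\operatorname{div}(\gamma\nabla v)=0$ with boundary value $f$. We need the following two facts.

**(U)** If $\gamma_1=\gamma_2$ on $\Gamma$, and $\partial_\nu v_1^f=\partial_\nu v_2^f$ on $\Gamma$ for all $f\in C_c^\infty(\Gamma)$, then $\gamma_1=\gamma_2$ in $\Omega$.

**(P)** For each $\gamma$: if $q\in C^\infty(\overline\Omega)$ and $\int_\Omega q\,v^{f_1}v^{f_2}v^{f_3}=0$ for all $f_i\in C_c^\infty(\Gamma)$, then $q=0$.

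**Proof of the Theorem from (U) and (P).** Put $\gamma_j=e^{\phi_j(\cdot,0)}$. By (1), $F_j(0)=0$ and
$$
DF_j(0)v=\gamma_j^{-1}\operatorname{div}(\gamma_j\nabla v).
$$
The map $u\mapsto(F_j(u),u|_{\partial\Omega})$ is smooth from $C^s(\overline\Omega)$ to $C^{s-2}(\overline\Omega)\times C^s(\partial\Omega)$. By Schauder theory its derivative at $0$ is invertible, so it has a smooth local inverse $S_j$.

The small solution with boundary value $f$ is $S_j(0,f)$. For $f\in C_c^\infty(\Gamma)$ we have $S_j(0,\varepsilon f)=\varepsilon v_j^f+O(\varepsilon^2)$ in $C^s$. The hypothesis therefore gives
$$
Nf:=\partial_\nu v_1^f=\partial_\nu v_2^f\quad\text{on }\Gamma .
$$

**Step 1: the coefficient of order zero.** Green's formula gives
$$
\int_\Gamma\gamma_j\,h\,Nf=\int_\Gamma\gamma_j\,f\,Nh\qquad(j=1,2).\tag{2}
$$
Take nonzero $f,h\ge0$ in $C_c^\infty(\Gamma)$ with disjoint supports. By Hopf's lemma, $Nf<0$ on $\operatorname{supp}h$ and $Nh<0$ on $\operatorname{supp}f$.

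Divide (2) for $j=1$ by (2) for $j=2$. The result says that a weighted average of $\gamma_1/\gamma_2$ over $\operatorname{supp}h$ equals one over $\operatorname{supp}f$. Shrinking the supports to any two distinct points shows that $\gamma_1/\gamma_2$ is constant on $\Gamma$, even if $\Gamma$ is disconnected.

Replacing $c_2$ by $\lambda c_2$ does not change $F_2$, so we may assume this constant is $1$. Then (U) gives $\gamma_1=\gamma_2=:\gamma$ in $\Omega$.

**Step 2: all other coefficients.** It remains to show that $\psi=\phi_1-\phi_2$ vanishes to infinite order on $\Omega\times\{0\}$. Suppose not. By Step 1 and (1),
$$
\psi=t^ma(x,t)\ \text{ on }\overline\Omega\times\mathbb R,\qquad m\ge3,\qquad q:=m\,a(\cdot,0)\not\equiv0,
$$
with $a$ smooth. Fix $f\in C_c^\infty(\Gamma)$, and let $v=v^f$ and $u=S_2(0,\varepsilon f)$. Since $F_2(u)=0$,
$$
F_1(u)=\nabla_x\psi(x,u)\cdot\nabla u-\partial_t\psi(x,u)=-\varepsilon^{m-1}qv^{m-1}+O(\varepsilon^m)
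$$
in $C^{s-2}$. Also $u=S_1(F_1(u),\varepsilon f)$. The mean value formula for $S_1$ now gives, in $C^s$,
$$
S_1(0,\varepsilon f)-u=\varepsilon^{m-1}r+O(\varepsilon^m),
$$
where $\operatorname{div}(\gamma\nabla r)=\gamma qv^{m-1}$ and $r|_{\partial\Omega}=0$.

By hypothesis the left side has zero normal derivative on $\Gamma$, so $\partial_\nu r|_\Gamma=0$. Hence
$$
\int_\Omega\gamma q\,(v^f)^m=\int_{\partial\Omega}\gamma f\,\partial_\nu r=0 .
$$
Polarizing in $f$ gives $\int_\Omega\gamma q\,v^{f_1}\cdots v^{f_m}=0$. Fix nonzero $f_i\ge0$ for $i>3$, so that the corresponding solutions are positive in $\Omega$. Then (P) gives $q=0$, a contradiction. ∎

## 3. The linear facts in cases (a)–(c)

Put $\sigma=\sqrt\gamma$ and $V=\Delta\sigma/\sigma$. Then $\operatorname{div}(\gamma\nabla v)=0$ exactly when $(\Delta-V)(\sigma v)=0$.

Call a complex solution $w\in C(\overline\Omega)$ of $(\Delta-V)w=0$ *admissible* if it vanishes on $\partial\Omega\setminus\Gamma$. By the maximum principle for $w/\sigma$, it is a uniform limit of functions $\sigma v^f$ with complex $f\in C_c^\infty(\Gamma)$. So multilinear integral identities for the $\sigma v^f$ extend to all admissible solutions.

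We also use the Kelvin transform. If $\iota(x)=x/|x|^2$ and $(\Delta-V)w=0$, then $|x|^{2-d}\,w\circ\iota$ solves the equation with potential $|x|^{-4}\,V\circ\iota$. An identity $\int q\,w_1\cdots w_m=0$ keeps its form, with $q$ replaced by $q\circ\iota$ times a positive smooth function.

**Lemma 1.** *Assume (a), (b), or the nonexceptional case of (c). Let $V_1,V_2$ come from conductivities $\gamma_1,\gamma_2$. If $q\in C^\infty(\overline\Omega)$ and $\int_\Omega q\,w_1w_2=0$ for all $w_j$ admissible for $V_j$, then $q=0$.*

**Proof.** *Case (a).* We use [IY, Theorem 1] with no first order terms, which is the matrix form of the theorem of [IUY]:

> For $d=2$ and an open arc $\Gamma'\subset\partial\Omega$, a smooth square matrix $Q$ on $\overline\Omega$ is determined by the set of Cauchy data on $\Gamma'$ of the $H^1$ solutions of $(\Delta+Q)W=0$ that vanish on $\partial\Omega\setminus\overline{\Gamma'}$.

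Take $\overline{\Gamma'}\subset\Gamma$. By approximation, our hypothesis holds for $H^1$ solutions with boundary values supported in $\overline{\Gamma'}$. For $\theta=0$ and $\theta=1$, solve
$$
(\Delta-V_1)W_1=\theta qW_2,\qquad(\Delta-V_2)W_2=0
$$
with the same Dirichlet data, supported in $\overline{\Gamma'}$.

The second components agree. The first components differ by $r\in H^2\cap H^1_0$ with $(\Delta-V_1)r=qW_2$. For every $w_1=\sigma_1v_1^f$,
$$
\int_\Gamma w_1\,\partial_\nu r=\int_\Omega q\,w_1W_2=0 .
$$
Thus $\partial_\nu r|_\Gamma=0$. The two systems have the same Cauchy data, so $q=0$.

*Case (b).* This is Isakov's reflection argument [I]. It uses the solutions of [SU]:

> If $V$ is bounded on a ball, $\zeta\in\mathbb C^d$, $\zeta\cdot\zeta=0$ and $|\zeta|$ is large, then $\Delta-V$ has a solution $e^{\zeta\cdot x}(1+r)$ on the ball with $\|r\|_{L^2}=O(|\zeta|^{-1})$.

These solutions are continuous by interior regularity. Write $x^*=(x',-x_d)$. Extend $q,V_1,V_2$ by zero to the upper half-space and then evenly to $\mathbb R^d$.

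For $k\in\mathbb R^d\setminus\mathbb Re_d$, choose orthonormal $\alpha,\beta\perp k$ with $\alpha_d=0\ne\beta_d$. On a large ball centred at $0$, let $W_1,W_2$ be the above solutions for $V_1,V_2$ with
$$
\zeta_{1,2}=\tfrac i2k\pm\Big(\sqrt{\tau^2+|k|^2/4}\;\alpha+i\tau\beta\Big).
$$
The functions $W_j(x)-W_j(x^*)$ are admissible. Hence, as $\tau\to\infty$,
$$
0=\int_{\mathbb R^d}q\,W_1(x)\big(W_2(x)-W_2(x^*)\big)
=\int_{\mathbb R^d}q\,\big(e^{ik\cdot x}-e^{ik'\cdot x'+2i\tau\beta_dx_d}\big)+o(1).
$$
The Riemann–Lebesgue lemma gives $\int qe^{ik\cdot x}=0$, so $q=0$.

*Case (c).* Inversion about a point of $\partial B\setminus\overline\Omega$ maps $B$ to a half-space and keeps $\Omega$ bounded. Apply the argument for (b) to the Kelvin transforms. ∎

**Proof of (P).** Fix a nonzero $f_3\ge0$ and apply Lemma 1 to $qv^{f_3}/\gamma$. ∎

**Proof of (U).** This is known from [SU, IUY, I]. We derive it because [I] treats only $d=3$. Green's formula and (2) give
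$$
\int_\Omega(V_1-V_2)\,\sigma_1v_1^f\,\sigma_2v_2^h=\int_\Gamma\sigma_1\,\partial_\nu(\sigma_1-\sigma_2)\,fh .\tag{3}
$$
Let $f,h$ be supported in a boundary chart with first coordinate $y$, and replace them by $fe^{iky}$ and $he^{-iky}$. The right side of (3) is unchanged. As $k\to\infty$, the solutions stay bounded by the maximum principle, and they tend to $0$ pointwise in $\Omega$ by the Poisson representation. So the left side tends to $0$, and therefore $\partial_\nu(\sigma_1-\sigma_2)=0$ on $\Gamma$.

Now (3) and Lemma 1 give $V_1=V_2$. Thus $\sigma_1-\sigma_2$ solves $(\Delta-V_1)w=0$ with zero Cauchy data on $\Gamma$. It vanishes by unique continuation. ∎

## 4. The exceptional case, and arbitrary $\Gamma$

Let $d\ge3$ and let $\Gamma$ be arbitrary. Then (U) follows from the corollary "Smooth scalar uniqueness from one patch" in [OA]:

> For $d\ge3$, the map $C_c^\infty(\Gamma)\ni f\mapsto\gamma\,\partial_\nu v^f|_\Gamma$ determines a positive $\gamma\in C^\infty(\overline\Omega)$.

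It remains to prove (P). For arbitrary $\Gamma$, density of products of two solutions is known for $V=0$ [DKSU] and in analytic settings [BLU]. We follow the local-to-global scheme of [DKSU]. The new ingredient is a triple of solutions whose product concentrates on a 2-plane, because the angles of a triangle sum to $\pi$. All logarithms and powers below are principal.

**Lemma 2.** *Let $K\subset\{(\omega,\xi)\in\mathbb C\times\mathbb R^{d-2}:\omega\notin(-\infty,0]\}$ be compact, let $V$ be smooth near $K$, and let $g$ be holomorphic on $\mathbb C\setminus(-\infty,0]$. For real $\tau$ with $|\tau|$ large, $\Delta-V$ has a solution near $K$ equal to $\omega^{i\tau}\big(g(\omega)+O(|\tau|^{-1})\big)$ uniformly on $K$.*

**Proof.** We have
$$
\omega^{-i\tau}(\Delta-V)\,\omega^{i\tau}=4i\tau\omega^{-1}\partial_{\bar\omega}+\Delta-V .
$$
Put $a_0=g$. Solve $\partial_{\bar\omega}a_{k+1}=\frac{i\omega}4(\Delta-V)a_k$ near $K$, using a cutoff and the Cauchy transform in $\omega$. Then $\sum_{k\le J}\tau^{-k}a_k$ solves the conjugated equation up to $\tau^{-J}(\Delta-V)a_J$.

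To remove this error we use the solvability theorem of [KSU]:

> Let $\varphi$ be smooth and real near the closure of a bounded smooth domain $D$, with $\nabla\varphi\ne0$. Suppose $\varphi''(\nabla\varphi,\nabla\varphi)+\varphi''(\eta,\eta)=0$ whenever $\eta\perp\nabla\varphi$ and $|\eta|=|\nabla\varphi|$. Then, for bounded $V$ and large $|\tau|$, the operator $e^{\tau\varphi}(\Delta-V)e^{-\tau\varphi}$ has a right inverse on $L^2(D)$ of norm $O(|\tau|^{-1})$.

For $\varphi=\arg\omega$ both Hessian terms vanish, and $|\omega^{i\tau}|=e^{-\tau\varphi}$. So the amplitude can be corrected by a term that is $O(|\tau|^{-J})$ in $L^2$. Interior estimates bound this term uniformly on $K$, losing a power of $|\tau|$ independent of $J$. Take $J$ large. ∎

**Proposition 3.** *(P) holds for every $\Gamma$ when $d\ge3$.*

**Proof.** After dividing $q$ by $\sigma^3$, we have $\int q\,w_1w_2w_3=0$ for all admissible $w_j$. Extend $q$ by zero. Extend $\sigma$ to be smooth and positive on $\mathbb R^d$ and constant near infinity.

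**Three angles.** Write $x=(z,\xi)\in\mathbb C\times\mathbb R^{d-2}$ and $y=\operatorname{Im}z$, and fix a unit vector $e\in\mathbb R^{d-2}$. Let $K$ be the closed ball of radius $2.05$ about $(\frac12+2i,e)$. Its interior contains $o=(\frac12,e)$ and $x_*=(\frac12+2i,0)$, and $y>0$ on $K\cap\{\xi=0\}$. Put
$$
\omega_1=\bar z/|x|^2,\qquad\omega_2=1-z,\qquad\omega_3=1-\omega_1,
$$
$$
\theta_1=-\arg\omega_1,\qquad\theta_2=-\arg\omega_2,\qquad\theta_3=\arg\omega_3 .
$$
The $\omega_j$ are real only where $y=0$. They are positive on $K\cap\{y=0\}$, which lies within distance $0.45$ of $o$. So the $\theta_j$ are smooth near $K$, have the sign of $y$, and vanish at $o$.

Let $\beta=\bar z(z-1)$, so that $\operatorname{Im}\beta=y$. For $y>0$,
$$
\log\omega_3-\log\omega_1-\log\omega_2=i\pi+\log\big(1+|\xi|^2/\beta\big).\tag{4}
$$
Indeed, the exponentials of the two sides agree. At $\xi=0$ the $\theta_j$ are the angles of the triangle $0,1,z$, which fixes the branch.

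Taking imaginary parts and using compactness, we find $\kappa,\delta>0$ such that, near $K$,
$$
\theta_1+\theta_2+\theta_3\le\pi-\kappa|\xi|^2,\qquad
\sum_{j\in A}\theta_j<\pi-4\delta\quad\text{for }A\subsetneq\{1,2,3\}.\tag{5}
$$

**Moving the sources.** Push $\partial\Omega$ outward within $\Gamma$ to obtain a bounded smooth domain $\Omega'\supset\Omega$ with $\partial\Omega\setminus\Gamma\subset\partial\Omega'$. Choose a ball $E\subset\Omega'\setminus\overline\Omega$. Let $U$ be the component of $\Omega'\setminus\operatorname{supp}q$ containing $E$, and let $G$ be the Dirichlet inverse of $\Delta-V$ on $\Omega'$. Then
$$
\int q\,Gg_1\,Gg_2\,Gg_3=0\qquad\text{for all }g_j\in C_c^\infty(U).\tag{6}
$$
For sources in $E$ this is the hypothesis. The integral equals $\int g_1\,G(q\,Gg_2\,Gg_3)$, and the second factor solves $(\Delta-V)w=0$ in $U$. Unique continuation therefore extends (6) from $E$ to $U$, one source at a time.

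**Placing the ball.** Suppose $q\not\equiv0$. Choose $x_0\in U$ close to a fixed point of $\partial U\cap\Omega'$, and let $p$ be a nearest point of $\operatorname{supp}q$.

Inversion about $o$ maps $K$ onto the exterior of a ball. Follow it by a similarity sending the centre of that ball to $x_0$ and the image of $x_*$ to $p$. Call the composite map $\Psi$. Then $\Psi(K)$ is the exterior of a ball $B_1\Subset U$.

As $|x_0-p|\to0$, the set $\Psi^{-1}(\partial\Omega')$ shrinks to $o$. Fix $x_0$ so that all $\theta_j<\delta$ on this set. Transfer $q$ and $V$ by $\Psi$, using the Kelvin rule. This gives a smooth potential $\tilde V$ and a bounded function $\tilde q$ supported in $K$.

Put $\mu=(d-2)/2>0$. Lemma 2, combined with the inversion $\iota$ for $j=1,3$, gives solutions of $(\Delta-\tilde V)u_j=0$ near $K$ of the form
$$
\begin{aligned}
u_1&=|x|^{-2\mu}\,\omega_1^{i\tau}\,(1+O(\tau^{-1})),\\
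u_2&=\omega_2^{i\tau}\,(1+O(\tau^{-1})),\\
u_3&=|x|^{-2\mu}\,\omega_3^{-i\tau-\mu}\,(1+O(\tau^{-1})),
\end{aligned}
$$
as $\tau\to+\infty$. In particular, $|u_j|\le Ce^{\tau\theta_j}$.

Transfer $u_j$ back, cut it off inside $B_1$, and subtract the solution $h_j$ in $\Omega'$ that has the same values on $\partial\Omega'$. The result is $Gg_j$ for some $g_j\in C_c^\infty(U)$. The maximum principle for $h_j/\sigma$ gives $|h_j|\le Ce^{\delta\tau}$. Expanding (6) and using (5), we obtain
$$
\int_K\tilde q\,u_1u_2u_3=O(e^{(\pi-\delta)\tau}).\tag{7}
$$

**The limit.** Suppose first that $\tilde q$ is continuous at $(z,0)$ for almost every $z$. Multiply (7) by $\tau^\mu e^{-\pi\tau}$ and substitute $\xi=\eta/\sqrt\tau$. The first inequality in (5) allows dominated convergence. We have
$$
\int_{\mathbb R^{d-2}}e^{-i|\eta|^2/\beta}\,d\eta=(-i\pi\beta)^\mu,\qquad\omega_3(z,0)=\beta/|z|^2 .
$$
So by (4) the limit is
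$$
(-i\pi)^\mu\int_{\mathbb C}\tilde q(z,0)\,|z|^{-2\mu}\,dA(z)=0 .
$$

The construction also works after translating the coordinates $(z,\xi)$ by any small vector $(a,b)$. Since $\tilde q$ is continuous off a null set, Fubini's theorem supplies the continuity assumption for almost every $b$. For these $b$ and all small $a$,
$$
\int_{\mathbb C}\tilde q(z,b)\,|z-a|^{-2\mu}\,dA(z)=0 .
$$
Differentiate in $a$ and $\bar a$ at $a=0$. Because $\mu>0$, this shows that $\tilde q(z,b)|z|^{-2\mu}$ annihilates every polynomial in $1/z$ and $1/\bar z$. Its support is compact and avoids $0$, so it vanishes almost everywhere by the Stone–Weierstrass theorem.

Thus $\tilde q=0$ almost everywhere near $x_*$. This contradicts $\Psi(x_*)=p\in\operatorname{supp}q$. ∎

Hence (U) and (P) hold for every $\Gamma$, and Section 2 proves the Theorem in all cases.
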